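\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{algorithm}[lemma]{Algorithm}
\newtheorem{claim}{Claim}
\def\qed{\hfill $\Box$\vspace{2ex}}
\newcommand{\kpc}{kPC(\cdot,\cdot)}
\newcommand{\tpc}{3PC(\cdot,\cdot)}

\begin{document}

\title{An elimination ordering for $\kpc$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $\kpc$ is a subdivision of $K_{2,k}$; for $k=3$ it is also called a
theta. We prove that every graph with no induced $\kpc$ has a node whose
neighborhood contains no stable set of size greater than $O(k^{16})$.
The bound does not depend on the clique number, and the graph need not be
Berge. It follows that the optimal $\chi$-binding function of the class
equals the Ramsey number $R(k,\omega+1)$, up to a factor that depends only
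on $k$. For theta-free graphs this is $\Theta(\omega^2/\log\omega)$. We
also obtain combinatorial constant-factor approximation algorithms for
coloring and for maximum weight stable set.
\end{abstract}

\section{Introduction}

All graphs are finite, simple and nonempty. We write $\chi(G)$, $\omega(G)$
and $\alpha(G)$ for the chromatic number of $G$, the size of its largest
clique and the size of its largest stable set. Containment always refers
to induced subgraphs, and $G$ is \emph{$H$-free} when it does not contain
$H$. A \emph{hole} is an induced cycle on four or more nodes, and a
\emph{square} is a hole on four nodes. A graph is \emph{Berge} when neither
it nor its complement has an odd hole.

\medskip

{\it $\kpc$'s:} Let $k\ge 2$. Following Maffray, Trotignon and
Vu\v{s}kovi\'c \cite{mtv}, a $\kpc$ consists of two nonadjacent nodes and
$k$ paths between them, any two of which induce a hole. So the
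$2PC(\cdot,\cdot)$'s are the holes, and the $\tpc$'s are the
\emph{thetas}. Every $\kpc$ contains the star $K_{1,k}$. Hence $\kpc$-free
graphs generalize $K_{1,k}$-free graphs, and theta-free graphs generalize
claw-free graphs. They also generalize even-hole-free graphs.

\medskip

A hereditary class can often be handled by showing that each of its members
has one node with a simple neighborhood, and removing such nodes one at a
time. The model is Dirac's theorem \cite{dirac}: a graph with no hole has a
node whose neighborhood is a clique. Parfenoff, Roussel and Rusu \cite{prr}
found a node with a hole-free neighborhood in every square-free Berge
graph. The main theorem of \cite{mtv} gives a node whose neighborhood has
no hole of length greater than four, in a class that includes all
theta-free Berge graphs. Aboulker, Charbit, Trotignon and Vu\v{s}kovi\'c
\cite{actv} extended that method to several classes defined by excluding
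wheels and 3-path configurations. A deep theorem of Chudnovsky and Seymour
\cite{bisimplicial} states that every even-hole-free graph has a node whose
neighborhood is the union of two cliques.

Each of the results after Dirac's needs a parity condition or excludes some
wheels. We know of no such theorem for the class of all theta-free graphs.
These graphs can be recognized in polynomial time \cite{threeinatree}, but
Martins and Trotignon \cite{mt} point out that little is known about their
structure. Among the open problems that they list is whether the class has
a quadratic $\chi$-binding function.

In this paper we prove that every $\kpc$-free graph has a node whose
neighborhood has stability number at most $2^{23}k^{16}$. In a
$K_{1,k}$-free graph, every neighborhood has bounded stability number. So
$\kpc$-free graphs keep this property along an elimination ordering. For
$k=2$ the statement is a weak form of Dirac's theorem. The consequences for
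coloring include a positive answer to the question above, with the exact
order of magnitude.

\medskip

The closest earlier results bound the minimum degree. K\"uhn and Osthus
\cite{ko} proved that a graph with no $K_{s,s}$ subgraph and no induced
subdivision of a fixed graph has bounded average degree. Bourneuf,
Buci\'c, Cook and Davies \cite{bbcd}, and independently Gir\~ao and Hunter
\cite{gh}, made the bound polynomial in $s$. Hunter, Milojevi\'c, Sudakov
and Tomon \cite{hmst} showed that a graph of large average degree has
either an induced subgraph of large average degree with no 4-cycle, or a
large dense subgraph. Combined with \cite{ko}, their theorem offers a second
route to the degree bounds of Section~\ref{sec:appl}, though we have not
seen this recorded. Degree bounds do not yield our main theorem, whose
conclusion does not deteriorate as the cliques grow: see
Remark~\ref{rem:degree}.

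Our proof is elementary and uses none of these results. It borrows two
classical ideas. The first is to enclose a part of the graph with shortest
paths, as in the game of cops and robbers \cite{af,andreae}. The second is
to choose a smallest part with a small boundary, cut it in two, and keep
the side that inherits less of the old boundary. This is how highly
connected subgraphs are found \cite{mader,thomassen}. The constant that we
obtain is large and we do not expect it to be sharp. We also do not know
whether $K_{2,k}$ can be replaced by other graphs. Both points are
discussed in Section~\ref{sec:limits}.

\medskip

We end this section with some notation. We identify a set $X$ of nodes with
the subgraph $G[X]$ that it induces. The set of nodes outside $X$ that have
a neighbor in $X$ is $N(X)$, and $N[X]=X\cup N(X)$. Two sets \emph{touch}
if they share a node or some edge joins them. Otherwise they are
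\emph{anticomplete}. Connected sets are nonempty. We will often use the
inequality $\alpha(X\cup Y)\le\alpha(X)+\alpha(Y)$.

\section{Coloring and stable sets in $\kpc$-free graphs}
\label{sec:appl}

Throughout the paper $k\ge 2$ is an integer and $d=2^{23}k^{16}$.

\begin{theorem}\label{thm:main}
Every $\kpc$-free graph has a node $v$ such that $\alpha(N(v))\le d$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. We first derive some
consequences. Since $K_{2,k}$ is a $\kpc$, any two distinct nonadjacent
nodes $u,v$ of a $\kpc$-free graph satisfy
\begin{equation}\label{eq:common}
\alpha(N(u)\cap N(v))\le k-1 .
\end{equation}

Call a stable set $J\subseteq X$ \emph{locally optimal in $X$} if it is
maximal in $X$, and no larger stable set is obtained by replacing one node
of $J$ with two nodes of $X$.

\begin{lemma}\label{lem:cover}
Let $G$ be $\kpc$-free and let $J$ be locally optimal in
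$X\subseteq V(G)$. Then $X$ is the union of $|J|$ cliques and
$\binom{|J|}{2}$ sets of stability number at most $k-1$.
\end{lemma}
{\it Proof.} For $x\in J$, the nodes of $X$ whose only neighbor in $J$ is
$x$ form a clique together with $x$. Every other node of $X\setminus J$ is
a common neighbor of two nodes of $J$, and (\ref{eq:common}) applies. \qed

Let $R(k,s)$ be the least integer such that every graph with that many
nodes has a stable set of size $k$ or a clique of size $s$. Let
$g_k(\omega)$ be the largest chromatic number of a $\kpc$-free graph with
clique number at most $\omega$.

\begin{theorem}\label{thm:chi}
For every $\omega\ge1$,
$$\frac{R(k,\omega+1)-1}{k-1}\ \le\ g_k(\omega)\ \le\ d^2R(k,\omega+1).$$
In particular, the optimal $\chi$-binding function of theta-free graphs is
$\Theta(\omega^2/\log\omega)$.
\end{theorem}
{\it Proof.} Put $r=R(k,\omega+1)$. Let $G$ be $\kpc$-free with clique
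number at most $\omega$, and let $v$ be given by Theorem~\ref{thm:main}.
Apply Lemma~\ref{lem:cover} to a maximum stable set of $N(v)$. It covers
$N(v)$ with at most $d^2$ sets, each of size at most $r-1$. So every
induced subgraph of $G$ has a node of degree at most $d^2(r-1)$, and the
upper bound follows by greedy coloring.

For the lower bound, take a graph on $r-1$ nodes with no stable set of size
$k$ and no clique of size $\omega+1$. It is $\kpc$-free, and its color
classes have at most $k-1$ nodes. Finally,
$R(3,s)=\Theta(s^2/\log s)$ by \cite{aks,kim}. \qed

In two cases the neighborhood can be covered by cliques alone.

\begin{theorem}\label{thm:cliques}
Let $G$ be $\kpc$-free. If $G$ is Berge, then the neighborhood of some node
is the union of $d$ cliques. If $G$ is square-free, then the neighborhood
of some node is the union of $d^2$ cliques.
\end{theorem}
{\it Proof.} Take $v$ as in Theorem~\ref{thm:main}. If $G$ is Berge, then
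the complement of $N(v)$ is perfect \cite{spgt}, so $N(v)$ is covered by
$\alpha(N(v))$ cliques. If $G$ is square-free, then the common neighbors of
two nonadjacent nodes form a clique, and we argue as in
Lemma~\ref{lem:cover}. \qed

The second statement applies to even-hole-free graphs. There it gives a
short proof of the theorem of \cite{bisimplicial} with a constant in place
of~2.

\begin{theorem}\label{thm:greedy}
Let $G$ be $\kpc$-free. Repeatedly delete a node of minimum degree, and
then color the nodes greedily in the reverse order. At most
$d(\chi(G)-1)+1$ colors are used.
\end{theorem}
{\it Proof.} Every induced subgraph has a node whose neighborhood, in that
subgraph, has stability number at most $d$. This neighborhood can be
colored with $\chi(G)-1$ colors, so it has at most $d(\chi(G)-1)$ nodes.
\qed

We now turn to stable sets. Steps~2 and~3 below are the local ratio method
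for graphs with an elimination ordering of this kind \cite{aadk,yb}.

\begin{algorithm}\label{alg}\mbox{}\rm
\begin{description}
\item[\sc Input:] A $\kpc$-free graph $G$ on $n$ nodes, with nonnegative
node weights $f$.

\item[\sc Output:] A stable set whose weight is at least $1/(kd^2)$ times
the maximum.

\item[\sc Method:] Step 1. For $i=1,\ldots,n$, let
$G_i=G\setminus\{v_1,\ldots,v_{i-1}\}$. For every node $v$ of $G_i$,
compute a locally optimal stable set in its neighborhood in $G_i$. Let
$v_i$ be a node for which this set is smallest.

Step 2. For $i=1,\ldots,n$, let $s_i$ be the sum of the $g_j$ over all
$j<i$ such that $v_j$ is adjacent to $v_i$, and set
$g_i=\max\{0,f(v_i)-s_i\}$.

Step 3. Start with $I=\emptyset$. For $i=n,\ldots,1$, add $v_i$ to $I$ if
$g_i>0$ and $v_i$ has no neighbor in $I$. Return $I$.

\item[\sc Complexity:] $O(n^5)$.
\end{description}
\end{algorithm}
{\it Proof.} By Theorem~\ref{thm:main}, the set computed for $v_i$ has at
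most $d$ nodes. By Lemma~\ref{lem:cover}, the neighborhood of $v_i$ in
$G_i$ has stability number at most $kd^2$.

Each $v_i\in I$ satisfies $f(v_i)=g_i+s_i$. Each $v_j$ with $g_j>0$ is in
$I$ or has a later neighbor in $I$. Hence $f(I)\ge\sum_j g_j$. For any
stable set $S$ we have $f(S)\le\sum_{v_i\in S}(g_i+s_i)$, and this sum
counts each $g_j$ at most $kd^2$ times. This proves the ratio.

A locally optimal set is reached after at most $n$ enlargements, each found
in time $O(n^2)$. Step~1 computes $O(n^2)$ such sets, and it dominates the
running time. \qed

Neither algorithm needs to know $k$ or to test whether its input is in the
class. This is useful, because detecting a $\kpc$ is NP-complete for every
$k\ge4$ \cite{mtv}. Unless $\mathrm{P}=\mathrm{NP}$, the constant factors
cannot be replaced by approximation schemes. For coloring this holds when
$k\ge3$, since line graphs are claw-free and 3-edge-coloring is NP-complete
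\cite{holyer}. For stable sets it holds when $k\ge4$, since the class then
includes all graphs of maximum degree~3 \cite{ak}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

In this section $G$ is a $\kpc$-free graph and $p=64k^5$. We use the
hypothesis in the following form, which extends (\ref{eq:common}).

\begin{lemma}\label{lem:basic}
Let $u,v$ be distinct nonadjacent nodes. There are no $k$ pairwise
anticomplete connected subsets of $V(G)\setminus\{u,v\}$ each of which
contains a neighbor of $u$ and a neighbor of $v$.
\end{lemma}
{\it Proof.} For each set, take a shortest path from $u$ to $v$ with
interior in that set. These $k$ paths would induce a $\kpc$. \qed

The next lemma says that deleting the neighborhood of a shortest path does
little harm to the nodes that remain.

\begin{lemma}\label{lem:geodesic}
Let $H$ be an induced subgraph of $G$, and let $P$ be a shortest path of
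$H$ between its two endnodes. If $v$ is a node of $H\setminus N[P]$, then
$\alpha(N(v)\cap N[P]\cap V(H))\le5k$.
\end{lemma}
{\it Proof.} Since $v\notin N[P]$, no neighbor of $v$ is on $P$. Any two
nodes of $P$ that have neighbors in $N(v)\cap V(H)$ are at distance at most
4 in $H$, so there are at most five such nodes. None of them is adjacent to
$v$. Apply (\ref{eq:common}) to $v$ and each of them. \qed

\begin{lemma}\label{lem:merge}
Let $u,v$ be distinct nonadjacent nodes, and let $A\subseteq N(u)$ and
$B\subseteq N(v)$ be stable sets. There is a set $X$ of at most $2k^2$
nodes such that $\{u\}\cup(A\setminus X)$ is anticomplete to
$\{v\}\cup(B\setminus X)$.
\end{lemma}
{\it Proof.} First put in $X$ the nodes of $A\cap N(v)$ and of
$B\cap N(u)$. By (\ref{eq:common}) there are at most $2(k-1)$ of them. What
is left of $A$ and $B$ is disjoint and induces a bipartite graph $H$. By
(\ref{eq:common}) again, $H$ has maximum degree at most $k-1$.

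Take a maximal induced matching of $H$. By Lemma~\ref{lem:basic} it has at
most $k-1$ edges. Add to $X$ every node of $H$ that is adjacent to a
matched node. This adds at most $2(k-1)^2$ nodes, including the matched
nodes themselves. By maximality of the matching, they meet every edge of
$H$. \qed

\begin{lemma}\label{lem:center}
Suppose that $\alpha(N(v))\ge D$ for every node $v$ of $G$. Then there are
a node $u$ and a stable set $Z\subseteq N(u)$ such that $|Z|\ge D-1$ and
$$\alpha(N(z)\setminus N[u])\ge D/2-k^2-1\qquad\mbox{for every }z\in Z .$$
\end{lemma}
{\it Proof.} Choose $u$ so that $a=\alpha(N(u))$ is minimum, and take a
stable set of size $a$ in $N(u)$. It is enough to show that at most one of
its nodes violates the inequality. Suppose that two nodes $z,z'$ do.

The set $N(z)$ contains a stable set of size $a$. Fewer than $D/2-k^2-1$ of
its nodes are outside $N[u]$, and at most one of them is $u$. Since
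$a\ge D$, more than $a/2+k^2$ of its nodes are in $N(u)$. The same holds
for $z'$. Apply Lemma~\ref{lem:merge} to $z,z'$ and these two subsets of
$N(u)$. We obtain a stable set of size greater than $a$ in $N(u)$, a
contradiction. \qed

We will need the following version of the counting argument of
K\H{o}v\'ari, S\'os and Tur\'an \cite{kst}.

\begin{lemma}\label{lem:count}
Let $B$ be a stable set of size $p$. Let $\cal C$ be a family of at most
$p$ pairwise anticomplete connected sets, all disjoint from $B$. Then there
are at most $p+8k^3p$ pairs $(b,C)\in B\times{\cal C}$ such that $b$ has a
neighbor in $C$.
\end{lemma}
{\it Proof.} Let $e_C$ be the number of nodes of $B$ that have a neighbor
in $C$. By Lemma~\ref{lem:basic}, $\sum_C e_C(e_C-1)\le kp^2$. By the
Cauchy--Schwarz inequality,
$$\sum_{C:\,e_C\ge1}(e_C-1)\le\sqrt{p\cdot kp^2}=8k^3p .$$
The lemma follows since $|{\cal C}|\le p$. \qed

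{\it Links:} Let $u,u'$ be distinct nonadjacent nodes. A \emph{link}
between $u$ and $u'$ consists of subsets $A,A',C$ of
$V(G)\setminus\{u,u'\}$ and two stable sets $B=\{b_1,\ldots,b_p\}$ and
$B'=\{b'_1,\ldots,b'_p\}$, each of size $p$, with the following properties.
\begin{itemize}
\item Every component of $A$ contains a neighbor of $u$, and every
component of $A'$ contains a neighbor of $u'$.
\item The set $B\cup B'$ is disjoint from $N[u]\cup N[u']$. Every $b_i$ has
a neighbor in $A$, and every $b'_i$ has a neighbor in $A'$.
\item Either $C$ is connected and every node of $B\cup B'$ has a neighbor
in $C$; or $C$ is empty and, for every $i$, the nodes $b_i$ and $b'_i$ are
equal or adjacent.
\end{itemize}
The \emph{support} of the link is $A\cup A'\cup C$, and its \emph{ports}
are the nodes of $B\cup B'$. For each $i$, the support together with $b_i$
and $b'_i$ contains a connected set in which both $u$ and $u'$ have a
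neighbor. So a link offers $p$ ways to join $u$ to $u'$.

\begin{lemma}\label{lem:links}
There are no $p$ links between $u$ and $u'$ such that their supports are
pairwise anticomplete and no support contains a port of any of the links.
\end{lemma}
{\it Proof.} Suppose that there are. Choose a uniformly random sequence
$L_1,\ldots,L_k$ of distinct links among them. Independently for each
$L_r$, choose a uniformly random index $i\in\{1,\ldots,p\}$, and
\emph{select} the ports $b_i$ and $b'_i$ of $L_r$.

Fix $r\ne s$, and let $x$ be the selected port of $L_r$ in $B$, or the
selected port of $L_r$ in $B'$. We bound the probability that $x$ touches
the support of $L_s$ or a selected port of $L_s$.

Since $x\notin N[u]$, Lemma~\ref{lem:basic} shows that $x$ has a neighbor
in the set $A$ of at most $k-1$ of the links. The same holds for $A'$. So
$x$ touches the set $A\cup A'$ of $L_s$ with probability at most
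$2(k-1)/(p-1)$.

Given $L_r$, the node $x$ is uniform in a stable set of size $p$, and $L_s$
is uniform among the other $p-1$ links. By Lemma~\ref{lem:count}, $x$
touches the set $C$ of $L_s$ with probability at most $(1+8k^3)/(p-1)$.

Now let $Y,Y'$ be any two stable sets of size $p$. At most $p$ pairs in
$Y\times Y'$ consist of equal nodes. At most $p+8k^3p$ pairs consist of
adjacent nodes, by Lemma~\ref{lem:count} applied to $Y$ and the singletons
of $Y'\setminus Y$. So $x$ is equal or adjacent to one of the two selected
ports of $L_s$ with probability at most $2(2+8k^3)/p$.

The sum of the three bounds is at most
$$\frac{24k^3+2k+3}{p-1}\le\frac{25k^3}{63k^5}<\frac1{2k^2}.$$
There are fewer than $2k^2$ choices for $r$, $s$ and $x$. Hence, for some
outcome, the $k$ sets formed by the support and the selected ports of
$L_1,\ldots,L_k$ are pairwise anticomplete. This contradicts
Lemma~\ref{lem:basic}. \qed

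{\it Cells:} A \emph{cell} is a nonempty set $R\subseteq V(G)$, together
with sets $C_1,\ldots,C_m$, called its \emph{walls}, and sets
$S_0,S_1,\ldots,S_m$, such that:
\begin{itemize}
\item[(i)] the walls are connected, and $R,C_1,\ldots,C_m$ are pairwise
anticomplete;
\item[(ii)] $N(R)=S_0\cup S_1\cup\cdots\cup S_m$, and $S_j\subseteq N(C_j)$
for $1\le j\le m$;
\item[(iii)] $\alpha(N(v)\cap S_j)\le16kp^2$ for every $v\in R$ and
$1\le j\le m$.
\end{itemize}
The \emph{cost} of the cell is $4pm+\alpha(S_0)$. The sets
$S_1,\ldots,S_m$ may contain large stable sets, but a single node of $R$
sees only a small part of any such stable set.

\bigskip

\noindent{\it Proof of Theorem~\ref{thm:main}.} Suppose that
$\alpha(N(v))>d$ for every node $v$ of $G$. Put $D=kp^3$, and note that
$d\ge26D$. The set $V(G)$, with no walls, is a cell of cost 0. Among the
cells of cost at most $6p^2$, choose one with $|R|$ minimum, and use the
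notation above for it. We will construct two smaller cells whose costs add
up to at most $12p^2$, which is a contradiction.

\begin{claim}\label{cl:centers}
There are distinct nodes $u,u'\in R$ and stable sets
$Z\subseteq N(u)\cap R$ and $Z'\subseteq N(u')\cap R$ with the following
properties, where $U=R\setminus(N[u]\cup N[u'])$:
\begin{itemize}
\item $\{u\}\cup Z$ is anticomplete to $\{u'\}\cup Z'$;
\item $|Z|\ge D/2$ and $|Z'|\ge D/2$;
\item $\alpha(N(z)\cap U)\ge D/3$ for every $z\in Z\cup Z'$.
\end{itemize}
\end{claim}
{\it Proof.} We have $m\le3p/2$ and $\alpha(S_0)\le6p^2$. So by (ii) and
(iii), every $v\in R$ satisfies
$$\alpha(N(v)\setminus R)\le24kp^3+6p^2\le25D ,$$
and hence $\alpha(N(v)\cap R)\ge D$. Apply Lemma~\ref{lem:center} to $G[R]$
to obtain $u$ and $Z$. It shows in particular that $R\setminus N[u]$ is
nonempty. By (\ref{eq:common}), every neighborhood in the graph
$G[R\setminus N[u]]$ has stability number at least $D-k$. Apply
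Lemma~\ref{lem:center} to this graph to obtain $u'$ and $Z'$.

By Lemma~\ref{lem:merge}, the first property holds after we remove at most
$2k^2$ nodes from $Z\cup Z'$. Each of the two sets keeps at least
$D-k-1-2k^2\ge D/2$ nodes. For $z\in Z'$ we have
$\alpha(N(z)\cap U)\ge(D-k)/2-k^2-1$. For $z\in Z$, which is now
nonadjacent to $u'$, inequality (\ref{eq:common}) gives
$\alpha(N(z)\cap U)\ge D/2-k^2-1-k$. Both bounds exceed $D/3$. This proves
the claim. \qed

We now run a procedure on a graph $H$, which is initially
$G[U\cup Z\cup Z']$. Each step \emph{chooses} some paths of $H$, and then
deletes from $H$ all nodes of these paths and all their neighbors. So paths
chosen at different steps are anticomplete.

\medskip

\noindent{\bf Phase 1.} As long as $H$ has a path from $Z$ to $Z'$, choose
a shortest such path.

\medskip

From the end of Phase~1 onwards, no component of $H$ meets both $Z$ and
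$Z'$. Let $W$ be the set of nodes of $H\setminus Z$ that lie in a component
of $H$ meeting $Z$. Define $W'$ in the same way from $Z'$. For
$0\le j\le m$, put
$$T_j=\bigl(S_j\cap N(W)\bigr)\setminus\bigl(N[u]\cup N[u']\bigr),\qquad
T'_j=\bigl(S_j\cap N(W')\bigr)\setminus\bigl(N[u]\cup N[u']\bigr).$$
All these sets are updated whenever $H$ changes. At first, every wall is
\emph{unused}.

\medskip

\noindent{\bf Phase 2.} Perform steps as long as one of the following two
cases applies.
\begin{itemize}
\item[(a)] Some unused wall $C_j$ satisfies $\alpha(T_j)\ge p$ and
$\alpha(T'_j)\ge p$.

Take stable sets $B\subseteq T_j$ and $B'\subseteq T'_j$ of size $p$,
numbered arbitrarily. Put $C=C_j$, and mark $C_j$ as used.

\item[(b)] $\alpha(T_0)+\alpha(T'_0)\ge\alpha(S_0)+p$.

Take maximum stable sets $J$ of $T_0$ and $J'$ of $T'_0$. Let $\nu$ be the
size of a maximum matching of the bipartite graph $G[J\cup J']$, in which
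the nodes of $J\cap J'$ are isolated. By K\"onig's theorem,
$$\alpha(S_0)\ge\alpha(J\cup J')=|J|+|J'|-|J\cap J'|-\nu ,$$
so $|J\cap J'|+\nu\ge p$. Hence there are subsets
$B=\{b_1,\ldots,b_p\}$ of $J$ and $B'=\{b'_1,\ldots,b'_p\}$ of $J'$, each
of size $p$, such that $b_i$ and $b'_i$ are equal or adjacent for every
$i$. Put $C=\emptyset$.
\end{itemize}
In both cases, for each $b\in B$ choose a shortest path of $H$ from $Z$ to
$N(b)\cap W$, and let $A$ be the union of these $p$ paths. For each
$b'\in B'$ choose a shortest path of $H$ from $Z'$ to $N(b')\cap W'$, and
let $A'$ be the union of these $p$ paths. Then delete $N[A\cup A']$ from
$H$.

\begin{claim}\label{cl:stop}
Phase 2 has fewer than $p$ steps, and the whole procedure chooses at most
$3p^2$ paths.
\end{claim}
{\it Proof.} The paths of Phase~1 are pairwise anticomplete, and each of
them contains a neighbor of $u$ and a neighbor of $u'$. By
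Lemma~\ref{lem:basic} there are at most $k-1$ of them.

Each step of Phase~2 produces a link $(A,A',C,B,B')$ between $u$ and $u'$.
The sets $A\cup A'$ of different steps are anticomplete subsets of $R$. The
nonempty sets $C$ are distinct walls. So by (i), the supports of the links
are pairwise anticomplete. All ports belong to $N(R)$, which is disjoint
from $R$ and from the walls. By Lemma~\ref{lem:links} there are fewer than
$p$ steps. Each of them chooses $2p$ paths, and $k-1+2p^2\le3p^2$. This
proves the claim. \qed

From now on $H$, $W$, $W'$, $T_j$ and $T'_j$ denote the final objects. Let
$Q$ be the set of all nodes that the procedure has deleted.

\begin{claim}\label{cl:survive}
Every node $v$ of $H$ satisfies $\alpha(N(v)\cap Q)\le15kp^2$. The sets $W$
and $W'$ are nonempty.
\end{claim}
{\it Proof.} Every chosen path is a shortest path between its endnodes in
the graph in which it was chosen. So the first statement follows from
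Lemma~\ref{lem:geodesic} and Claim~\ref{cl:stop}.

Let $P$ be a chosen path. We show that it causes at most $k-1$ nodes of $Z$
to be deleted. If $P$ starts in $Z'$ and was chosen in Phase~2, it lies in
a component that does not meet $Z$, so it causes none. Otherwise $P$ has at
least two nodes and is a shortest path from $Z$ to its last node. Since $Z$
is stable, every node of $Z$ that is still present and lies in $N[P]$ is
adjacent to the second node of $P$. That node is not in $Z$, so it is not
in $N[u]$. By (\ref{eq:common}) it has at most $k-1$ neighbors in $Z$.

Since $3kp^2<D/2$, some $z\in Z$ is still in $H$. We have
$\alpha(N(z)\cap U)\ge D/3>15kp^2$, so some neighbor of $z$ in $U$ is still
in $H$. This neighbor belongs to $W$. By symmetry $W'$ is nonempty too.
This proves the claim. \qed

Let $F$ consist of $u$, $u'$ and the nodes of all chosen paths. Each path
contains a neighbor of $u$ or of $u'$, so $F$ has at most two components.
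Put $S^+=N(u)\cup N(u')\cup Q$.

For $1\le j\le m$, call $j$ \emph{large for $W$} if $\alpha(T_j)\ge p$, and
\emph{small for $W$} otherwise. We give $W$ the following structure.
\begin{itemize}
\item Each component $F_i$ of $F$ is a wall, with the associated set
$N(W)\cap S^+\cap N(F_i)$.
\item Each $C_j$ with $j$ large for $W$ is a wall, with the associated set
$T_j$.
\item The role of $S_0$ is played by the union of $T_0$ and all $T_j$ with
$j$ small for $W$.
\end{itemize}
We do the same for $W'$, using the sets $T'_j$.

\begin{claim}\label{cl:cells}
With these definitions, $W$ and $W'$ are cells.
\end{claim}
{\it Proof.} By symmetry we consider only $W$, which is nonempty by
Claim~\ref{cl:survive}. It is a subset of $U$ and none of its nodes was
deleted, so it is anticomplete to $F$. Both $W$ and $F$ are subsets of $R$,
so they are anticomplete to the old walls. This gives (i).

All the associated sets are subsets of $N(W)$, and each is contained in the
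neighborhood of its wall. Conversely, let $x\in N(W)$. Then $x\notin F$,
because $W$ is anticomplete to $F$. There are three cases.
\begin{itemize}
\item If $x\in N(u)\cup N(u')$, then $x\in S^+\cap N(F)$.
\item If $x\in U$, then $x$ is not in $H$, for otherwise it would be in
$W$. So $x\in Q$, and again $x\in S^+\cap N(F)$.
\item Otherwise $x\notin R$. Then $x\in N(R)$, so $x\in T_j$ for some $j$
with $0\le j\le m$.
\end{itemize}
This gives (ii).

For the old walls, (iii) is inherited from $R$. For the new walls, let
$v\in W$. Since $v$ is adjacent to neither $u$ nor $u'$, inequality
(\ref{eq:common}) and Claim~\ref{cl:survive} give
$$\alpha(N(v)\cap S^+)\le2k+15kp^2\le16kp^2 .$$
This proves the claim. \qed

It remains to bound the sum of the costs of the two cells. The components
of $F$ contribute at most $8p$ to each cell. Since case~(b) no longer
applies, $T_0$ and $T'_0$ together contribute less than $\alpha(S_0)+p$.

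An index $j\ge1$ contributes $4p$ to a cell for which it is large, and less
than $p$ to a cell for which it is small. If $C_j$ is unused, then $j$ is
not large for both cells, since case~(a) no longer applies. So it
contributes at most $5p$ in total. If $C_j$ is used, then $j$ contributes
at most $8p$ in total, and by Claim~\ref{cl:stop} fewer than $p$ walls are
used. The sum of the two costs is therefore at most
\begin{align*}
16p+\alpha(S_0)+p+5pm+3p^2
 &\le \tfrac54\bigl(4pm+\alpha(S_0)\bigr)+3p^2+17p\\
 &\le \tfrac{21}{2}p^2+17p\ \le\ 12p^2 .
\end{align*}
So one of the cells $W$ and $W'$ has cost at most $6p^2$. Both are subsets
of $R\setminus\{u\}$, which contradicts the choice of $R$. This completes
the proof of the theorem. \qed

\section{On the limits of Theorem~\ref{thm:main}}
\label{sec:limits}

The bound on the stability number cannot in general be replaced by a bound
on the number of cliques needed to cover the neighborhood. Indeed, the
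graphs in the lower bound of Theorem~\ref{thm:chi} for $k=3$ are
theta-free, and $\chi/\omega$ is unbounded on them. A bounded clique cover
for some neighborhood in every induced subgraph would make $\chi$ linear in
$\omega$.

Nor is it enough to exclude only the thetas with two paths of length~2, as
in \cite{mtv}, even for Berge graphs. Regular bipartite graphs of girth at
least~6 contain no such theta, and their degree can be arbitrarily large.

The next example shows that Theorem~\ref{thm:main} is not a formal
consequence of bounds on the degree in terms of the clique number, even
linear ones.

\begin{remark}\label{rem:degree}
For every $q\ge2$ there is a square-free graph $G$ in which every node $v$
satisfies $\alpha(N(v))\ge q$, although every induced subgraph $G'$ of $G$
has a node of degree at most $\omega(G')$.
\end{remark}
{\it Proof.} Let $H$ be a finite covering graph of $K_{q,q}$ with girth
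greater than $2q^2$. One side of $H$ consists of $q$ fibers
$K_1,\ldots,K_q$. Each node of the other side $L$ has exactly one neighbor
in each fiber $K_i$. Obtain $G$ by turning each $K_i$ into a clique.

Two nonadjacent nodes of $G$ have at most one common neighbor, so $G$ is
square-free. The $q$ neighbors of any node in $H$ form a stable set of $G$.

Let $G'$ be an induced subgraph of $G$. If $G'$ does not meet $L$, it is a
disjoint union of cliques. If $G'$ meets $L$ and $\omega(G')\ge q$, any of
its nodes in $L$ has degree at most $\omega(G')$. If $\omega(G')<q$, then
$G'$ has fewer than $q^2$ nodes outside $L$, so its nodes induce a forest
in $H$. A node of degree at most~1 in this forest has degree at most
$\omega(G')$ in $G'$. \qed

Two questions remain open. The first is the best value of $d$. It is at
least $k-1$, because of $K_{k-1,k-1}$. For $k=3$ it is at least 3, because
the cube is theta-free. So the value 2, which is correct for claw-free
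graphs and for even-hole-free graphs, fails for theta-free graphs. We do not
know whether 3 is correct.

The second question is whether, for every graph $H$ and every $t$, the
graphs with no induced $K_{t,t}$ and no induced subdivision of $H$ have a
node whose neighborhood has bounded stability number. A positive answer
would extend both Theorem~\ref{thm:main} and the theorem of K\"uhn and
Osthus. Our proof does not reach this far, since Lemmas~\ref{lem:geodesic}
to~\ref{lem:links} all rely on the exclusion of $\kpc$'s.

\end{document}
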